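\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Non-differentiability points for regular polygons]{The Exact Number of Non-Differentiability Points of Slope Gap Distributions on Regular Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ we determine the exact number of points at which the slope gap density of the regular $2n$-gon is not differentiable. Apart from six exceptional values of $n$, which we also settle, it is $\lfloor 5n/2\rfloor-2$ when $3$ divides $n$ and $\lfloor 5n/2\rfloor-3$ otherwise. The previous bounds, due to Berman, McAdam, Miller-Murthy, Uyanik and Wan, were $n/5-11$ and $\lfloor 5n/2\rfloor+1$. We obtain the density and the exact count for all double odd polygons as well, and we show that in both families the density has $n/2+o(n)$ local maxima.
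\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$. Identifying opposite sides of a regular $2n$-gon produces a translation surface $O_{2n}$. For odd $n$, identifying parallel sides of a regular $n$-gon and its mirror image produces the \emph{double $n$-gon}. In both cases we treat the vertices as cone points, even when their angle is $2\pi$. A \emph{saddle connection} is a straight segment between cone points with no cone point in its interior, and its \emph{holonomy vector} is its displacement in $\R^2$.

List the distinct slopes in $[0,1]$ of the holonomy vectors whose first coordinate lies in $(0,k]$, and multiply the differences of consecutive slopes by $k^2$. As $k\to\infty$ these numbers acquire a limiting law, the \emph{slope gap distribution}. We rescale it so that its support begins at $1$, and write $f_n$ for its density on $O_{2n}$. The same construction applies to the orbit of $(1,0)$ under the Hecke group $G_n$, and we call the resulting density $g_n$. For odd $n$, this is the density of the double $n$-gon. In particular $g_3$ is Hall's density for gaps between Farey fractions. Throughout,
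\[
\theta=\frac{\pi}{n},\qquad \lambda=2\cos\theta,\qquad [j]=\frac{\sin j\theta}{\sin\theta}.
\]
Our starting point is that a single formula governs both families.

\begin{thm}\label{thm:formula}
Let $L_{p,q}$ be the elementary function in Lemma \ref{lem:L}. For every $n\ge3$,
\[
g_n(t)=\frac{2}{\lambda t^2}\sum_{j=1}^{n-2}L_{[j],[j+1]}(t)
\qquad\text{and}\qquad
f_n=\frac{3g_3+\lambda g_n}{3+\lambda}.
\]
\end{thm}

Let $\nu(f)$ denote the number of points where $f$ is not differentiable. Berman, McAdam, Miller-Murthy, Uyanik and Wan \cite[Theorem 1.3]{BMMUW} proved
\[
\frac n5-11\le \nu(f_n)\le 2n+\left\lfloor\frac n2\right\rfloor+1,
\]
and their experiments led them to conjecture that the upper bound gives the true rate of growth. Our main theorem confirms this and gives the value for every $n$.

\begin{thm}\label{thm:count}
For $n\ge3$,
\[
\nu(f_n)=\begin{cases}
2n+\lfloor n/2\rfloor-2&\text{if }3\mid n,\\
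2n+\lfloor n/2\rfloor-3&\text{if }3\nmid n,
\end{cases}
\]
with exactly the following exceptions:
\[
\begin{array}{c|cccccc}
n&3&5&12&15&18&30\\\hline
\nu(f_n)&2&8&27&33&42&71
\end{array}
\]
Moreover $\nu(g_n)=\nu(f_n)-1$ for $n\ne3,5$, while $\nu(g_3)=2$ and $\nu(g_5)=8$. Both densities are real analytic at all other points.
\end{thm}

Thus for odd $n\ne3,15$ the density of the double $n$-gon has $(5n-7)/2$ or $(5n-9)/2$ non-differentiability points, according as $3$ does or does not divide $n$. The points themselves are listed in Section \ref{sec:count}.

It was observed in \cite{BMMUW} that $f_7$ is not unimodal. Our formula shows that the number of modes is in fact unbounded.

\begin{thm}\label{thm:modes}
Each of $f_n$ and $g_n$ has $n/2+o(n)$ strict local maxima as $n\to\infty$.
\end{thm}

Theorem \ref{thm:formula} gives a list of about $5n/2$ candidate points, all of them trigonometric expressions in $\pi/n$. The main difficulty in Theorem \ref{thm:count} is to decide, for all $n$ at once, which candidates are equal. We do this with traces, $2$-adic valuations, and relations among roots of unity modulo $2$. We then check that singularities at the same point never cancel.

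\subsection{Earlier Work on Slope Gaps}

Hall \cite{Hall} found the gap distribution of Farey fractions, and Athreya--Cheung \cite{AC} interpreted it as the law of a return time for the horocycle flow. That method was applied to the golden L, which is equivalent to the double pentagon, by Athreya--Chaika--Leli\`evre \cite{ACL}. It was put in general form by Athreya \cite{Ath}. Uyanik--Work \cite{UW} treated the octagon and parametrized the Poincar\'e section of any Veech surface. Kumanduri--Sanchez--Wang \cite{KSW} proved that the density of a Veech surface has only finitely many points of non-analyticity.

The closest work to ours is \cite{BMMUW}, which computes the return time for $O_{2n}$ and the times at which its level curves meet vertices and edges of the section. Up to indexing, our candidate points are among those ``time stamps.'' For Hecke groups, the section and return time are due to Taha \cite{Taha}. Section \ref{sec:return} rederives both return times by a short argument modeled on Taha's, in coordinates that reveal the relation between them. More recently, Al Assal et al.\ \cite{Hept} found that the double heptagon has $13$ points of non-analyticity, and proposed computing the distribution and bounding this number for all double odd polygons. Theorems \ref{thm:formula} and \ref{thm:count} resolve that problem and agree with their value.

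The arithmetic in the appendix descends from work of Mann \cite{Mann} and Conway--Jones \cite{CJ} on vanishing sums of roots of unity; see also Myerson \cite{Myerson} on equal products of sines. The idea of shortening a long trigonometric equation by reducing it modulo $2$ is taken from Kedlaya--Kolpakov--Poonen--Rubinstein \cite{KKPR}.

\section{Preliminaries}

\subsection{Poincar\'e Sections}\label{sec:sections}

We recall the results that we use. For a Veech surface, the slope gap distribution is the law of the first return time $R$ of the horocycle flow to the set of surfaces in the $\mathrm{SL}_2(\R)$-orbit having a horizontal saddle connection of length at most $1$. This section is a union of triangles with normalized Lebesgue measure. Applying an element of $\mathrm{GL}_2^+(\R)$ to the surface only rescales the law \cite{Ath,ACL,UW}.

Each triangle comes with a set $\Lambda$ of holonomy vectors whose shortest horizontal members are $\pm(1,0)$. At a point $(x,y)$ of the triangle put $\ell(a,b)=ax+by$. The \emph{winner} at $(x,y)$ is the first vector $(a,b)\in\Lambda$, in counterclockwise order, with $b>0$ and $0<\ell(a,b)\le1$. The return time is
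\begin{equation}\label{eq:return}
R(x,y)=\frac{b}{x\,\ell(a,b)}.
\end{equation}

\emph{Hecke groups.} The group $G_n$ is generated by $\sm0{-1}10$ and $U=\sm\lambda{-1}10$. For $\Lambda=G_n\cdot(1,0)$ the same description holds, with the single triangle
\[
\mathcal T=\{0<x\le1,\ 1-\lambda x<y\le1\},
\]
and every nonzero coordinate of a vector in $\Lambda$ has absolute value at least $1$ \cite{Taha}. For odd $n$, the Veech group of the double $n$-gon is conjugate to $G_n$ \cite{Veech}. As $G_n$ has one cusp, the holonomy vectors that are shortest in their direction form a linear image of $\Lambda$.

\emph{The $2n$-gon.} By \cite[Sections 2.2 and 3]{BMMUW}, $O_{2n}$ is linearly equivalent to a staircase surface with the following properties. Its Veech group contains $-I$, $\sm1{2+\lambda}01$ and $\sm1011$. Both $(1,0)$ and $(0,1)$ are holonomy vectors, and every nonzero coordinate of a holonomy vector has absolute value at least $1$. The section consists of
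\[
\Omega_1=\{0<x\le1,\ 1-(2+\lambda)x<y\le1\},\qquad
\Omega_2=\{0<x\le1,\ 1-x<y\le1\}.
\]
On $\Omega_1$ the set $\Lambda$ is the holonomy set of the staircase, and on $\Omega_2$ we have $R=1/(xy)$.

We apply the shear $(a,b)\mapsto(a-b,b)$ to the staircase. It turns the Veech group element $-\sm1{2+\lambda}01\sm10{-1}1$ into $U$, the vector $(0,1)$ into $w_*=(-1,1)$, and $\Omega_1$ into
\[
\Omega_1'=\{0<x\le1,\ 1-(1+\lambda)x<y\le1+x\}\supset\mathcal T.
\]

\subsection{Trigonometric Notation}

Put $S_j=2\sin(j\theta/2)$ and $C_j=2\cos(j\theta/2)=S_{n-j}$. For $1\le j\le n-3$ let
\[
\rho_j=\frac{S_{j+2}}{S_j}=\cos\theta+\sin\theta\cot\frac{j\theta}2 .
\]
This sequence is strictly decreasing, with $\rho_1=1+\lambda$, $\rho_2=\lambda$ and $1<\rho_j<(j+2)/j$. The sum-to-product formulas give
\[
S_2[j]=S_jC_j,\qquad S_2([j+1]-1)=S_jC_{j+2},\qquad S_2([j+1]+1)=S_{j+2}C_j .
\]
Hence $([j+1]-1)\rho_j=[j+2]$ and $[j]\rho_j=[j+1]+1$. We may therefore define
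\begin{align}
m_j&=\frac{[j+1][j+2]}{[j+1]-1}=[j+1]\rho_j=[j+2]+\rho_j,\label{eq:m}\\
r_j&=\frac{([j+1]+1)^2}{[j]}=[j]\rho_j^2=[j+2]+2\rho_j.\label{eq:r}
\end{align}

\section{From Return Times to Symmetric Polygons}\label{sec:return}

For $q\ge1$ and $1\le p<q+1$, let $Q(p,q)$ denote the polygon
\[
\{(x,u)\in(0,1]^2\mid qx+u>p,\ x+qu>p\},
\]
equipped with the measure $dx\,du/p$ and the function $p/(xu)$.

\begin{prop}\label{prop:pieces}
The triangle $\mathcal T$, with Lebesgue measure and the return time for $G_n$, is isomorphic to the disjoint union of the $Q([j],[j+1])$ for $1\le j\le n-2$. The section for $O_{2n}$ is isomorphic to the disjoint union of these polygons and three copies of $Q(1,1)$.
\end{prop}

\begin{proof}
Consider the vectors $w_d=U^d(1,0)=([d+1],[d])$ for $0\le d\le n-1$, followed by $w_*$ in the case of $O_{2n}$. They are in counterclockwise order, and consecutive ones have determinant $1$. By Section \ref{sec:sections} and the $U$-invariance of $\Lambda$, each vector $e$ on this list is shortest in its direction and satisfies $|\det(e,w)|\ge1$ for all $w\in\Lambda$ not parallel to $e$. So a vector of $\Lambda$ strictly between consecutive members $e,e'$ equals $\alpha e+\alpha'e'$ with $\alpha,\alpha'\ge1$.

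On $\Omega_1'$ we have $\ell(w_0)=x>0$ and $\ell(w_0)+\ell(w_1)>1$. It follows that the first vector $e\ne w_0$ on the list with $\ell(e)\le1$ is the winner, provided that $\ell(e)>0$. We use $u=\ell(e)$ as a coordinate in place of $y$.

Suppose first that $(x,y)\in\mathcal T$, so that $\ell(w_1)>1\ge\ell(w_{n-1})$. Then $e=w_d$ with $2\le d\le n-1$, and
\[
[d]\,\ell(w_i)=[d-i]x+[i]u .
\]
The conditions $\ell(w_1)>1$ and $\ell(w_{d-1})>1$ become $[d-1]x+u>[d]$ and $x+[d-1]u>[d]$. The second forces $u>0$, so $w_d$ wins and $(x,u)\in Q([d],[d-1])$.

Conversely, let $(x,u)\in Q([d],[d-1])$. The sinusoid $i\mapsto\ell(w_i)$ is positive and concave on $[0,d]$, so it exceeds $1$ on $[1,d-1]$. After $d$ it decreases to a zero and then stays nonpositive on an interval of length $n$, so $\ell(w_{n-1})\le1$. Hence the point lies in $\mathcal T$ and $e=w_d$. Since $dy=du/[d]$, equation \eqref{eq:return} and the substitution $j=n-d$ give the stated description of $\mathcal T$, in both settings.

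Two triangles remain in $\Omega_1'$. Where $y\le1-\lambda x$ we have $e=w_1$ and $u=\lambda x+y$. Where $y>1$ we have $\ell(w_i)>1$ for $1\le i\le n-1$, so $e=w_*$ and $u=y-x$. In each case $u$ ranges over $(1-x,1]$ and $R=1/(xu)$. These triangles and $\Omega_2$ are the three copies of $Q(1,1)$.
\end{proof}

\section{The Slope Gap Densities}

To the pair $(p,q)$ we attach the times
\[
l=\frac{4q}{p},\qquad m=\frac{pq}{p-1},\qquad r=\frac{(q+1)^2}{p},
\]
with $m=\infty$ if $p=1$. Both $m$ and $r$ exceed $p$. Also $m\ge l$ with equality only if $p=2$, and $r\ge l$ with equality only if $q=1$. For $t\ge l$ put $u_\pm=\frac p2\bigl(1\pm\sqrt{1-l/t}\,\bigr)$.

\begin{lem}\label{lem:L}
The push-forward of the measure on $Q(p,q)$ by $p/(xu)$ has density $L_{p,q}(t)/t^2$, where
\[
L_{p,q}(t)=\one_{t>p}\log\frac tp-\one_{t>r}\log\frac{tu_-^2}{p}+
\begin{cases}
\one_{t>m}\,2\log u_+-\one_{t>l}\,2\log(u_+/u_-)&\text{if }p<2,\\
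\one_{t>m}\,2\log u_-&\text{if }p\ge2.
\end{cases}
\]
\end{lem}

\begin{proof}
In the coordinates $u$ and $t=p/(xu)$ the measure is $du\,dt/(ut^2)$. The polygon is symmetric in $x$ and $u$, and where $x\le u$ the condition $qx+u>p$ implies the other one. So for $t>p$, the value $L_{p,q}(t)$ is twice the integral of $du/u$ over the part of $I=[\sqrt{p/t},1]$ on which
\[
P(u)=u^2-pu+pq/t>0 .
\]
The polynomial $P$ has real roots exactly when $t\ge l$, and they are $u_\pm$. It is negative at the right end of $I$ exactly when $t>m$, and at the left end exactly when $t>r$.

If $p<2$ then $l>p$, and $p/2\in I$ for $t>l$. For such $t$ we remove from $I$ the interval from $\max(u_-,\sqrt{p/t})$ to $\min(u_+,1)$. If $p\ge2$ then $P$ decreases on $I$. We then remove nothing for $t\le m$, the interval $[u_-,1]$ for $m<t\le r$, and all of $I$ for $t>r$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
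Combine Proposition \ref{prop:pieces} and Lemma \ref{lem:L}, noting that $\mathcal T$ has area $\lambda/2$ and $Q(1,1)$ has area $1/2$.
\end{proof}

We say that a continuous function $L$ has a \emph{corner of size $J$} at a point if its one-sided derivatives are finite and $tL'(t)$ jumps by $J$ there. It has a \emph{vertical tangent} there if its right derivative is $-\infty$.

\begin{lem}\label{lem:sing}
The function $L_{p,q}$ is continuous. It is real analytic apart from the following singularities:
\begin{enumerate}[(i)]
\item a corner of size $1$ at $p$;
\item a corner of size $2(p-1)/(2-p)$ at $m$, if $p\ne1,2$;
\item a corner of size $(q+1)/(q-1)$ at $r$, if $q\ne1$;
\item a vertical tangent at $l$, if $p\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each term in Lemma \ref{lem:L} vanishes at the time it switches on, and (i) is clear. Differentiating $u(p-u)=pq/t$ gives
\begin{equation}\label{eq:logder}
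t\,\frac{d}{dt}\log u=\frac{p-u}{2u-p}\qquad(u=u_\pm).
\end{equation}
The root appearing in the term for $m$ equals $1$ at $t=m$, and $u_-=p/(q+1)$ at $t=r$. This gives (ii) and (iii).

For (iv), the term switching on at $l$ is $-2\log(u_+/u_-)$ if $p<2$ and $q>1$. If $q=1$ it combines with the term for $r=l$ to give $-\log(u_+/u_-)$. If $p=2$ it is $2\log u_-$. Each is asymptotic to a negative multiple of $\sqrt{t-l}$.
\end{proof}

\section{The Number of Non-Differentiability Points}\label{sec:count}

Let $n\ge5$, and apply Lemma \ref{lem:sing} to $(p,q)=([j],[j+1])$ for $1\le j\le n-2$. We have $p=1$ only for $j=1$, and $q=1$ only for $j=n-2$. We have $p<2$ exactly for $j\in\{1,2,n-2\}$, and $p=2$ only for $(n,j)=(6,3)$. By \eqref{eq:m} and \eqref{eq:r}, the summands of $f_n$ are singular precisely at the following time stamps.
\begin{equation}\label{eq:stamps}
\renewcommand{\arraystretch}{1.35}
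\begin{array}{|l|l|}
\hline
\text{Time stamp}&\text{Singularity in }3L_{1,1}+\sum_jL_{[j],[j+1]}\\\hline
{[k]},\quad 1\le k\le n/2&\text{corner of positive size, equal to $1$ or $2$ if $k\ge2$}\\
m_j,\quad 1\le j\le n-3&\text{corner of size }2([j+1]-1)/(2-[j+1])\\
r_j,\quad 1\le j\le n-3&\text{corner of size }([j+1]+1)/([j+1]-1)\\
4\lambda,\quad 4\lambda-4/\lambda,\quad 4/\lambda&\text{vertical tangent}\\
4&\text{vertical tangent}\\\hline
\end{array}
\end{equation}
For $n=6$ the singularity at $m_2$ is a vertical tangent instead of a corner. The list for $g_n$ is obtained by deleting the last row.

\begin{prop}\label{prop:coinc}
For $n\ge5$, the equalities among the $2n+\lfloor n/2\rfloor-2$ time stamps in \eqref{eq:stamps} are exactly the following:
\begin{enumerate}[(a)]
\item $m_{(2n-2)/3}=[(n+2)/3]$, for $n\equiv1\pmod3$;
\item $m_b=r_{2b}$ with $b=(n-2)/3$, for $n\equiv2\pmod 3$;
\item $4\lambda-4/\lambda=4$, for $n=5$;
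\item $m_2=m_4$ for $n=12$, and $m_1=m_3=m_7$ for $n=15$;
\item $m_2=[8]$ for $n=18$, and $m_4=[8]$ and $m_8=[14]$ for $n=30$.
\end{enumerate}
\end{prop}

We prove this in Appendix \ref{app}. Here we deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $n=3$ both densities are $2L_{1,1}/t^2$, which is singular at $1$ and $4$. For $n=4$ the pairs $(1,\sqrt2)$ and $(\sqrt2,1)$ give the six distinct points $1$, $\sqrt2$, $2\sqrt2$, $2+\sqrt2$, $4\sqrt2$, $3+2\sqrt2$. Adding $3L_{1,1}$ enlarges the corner at $1$ and contributes the point $4$. Thus $\nu(g_4)=6$ and $\nu(f_4)=7$.

Let $n\ge5$. We claim that every time stamp is a point of non-differentiability. No summand has right derivative $+\infty$, so a vertical tangent cannot be cancelled. It remains to add up the corners at each coincidence.

\smallskip
\textbf{Case 1.} In (a) and (e), the corner at $m_j$ has size either positive or less than $-2$. It cannot cancel a corner of size $1$ or $2$.

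\smallskip
\textbf{Case 2.} In (b) we have $[2b+1]=[b+1]$. Calling this number $p$, the total size is
\[
\frac{2(p-1)}{2-p}+\frac{p+1}{p-1}=\frac{p^2-3p+4}{(2-p)(p-1)}\ne0 .
\]

\smallskip
\textbf{Case 3.} In (d), both sizes are negative when $n=12$. When $n=15$ we have $1.9<[2]<2$ and $[4],[8]>3$. So the first size exceeds $18$ and the other two exceed $-4$.

\smallskip
This proves the claim, so $\nu(f_n)$ is the number of distinct time stamps. Starting from $2n+\lfloor n/2\rfloor-2$, we lose one whenever $3\nmid n$. We lose a further one for $n=5,12,18$, and two for $n=15,30$. Passing to $g_n$ removes the point $4$, except when $n=5$.
\end{proof}

\begin{rem}
For $n=4,\dots,11$ the theorem gives $\nu(f_n)=7,8,13,14,17,20,22,24$. The numerically obtained values in \cite{BMMUW} are $7,9,13,15,18,20,23,25$. They are larger by one exactly when (a) or (b) applies. For example, when $n=7$, identity (a) reads $\lambda/(\lambda-1)=\lambda^2-1$, which is the minimal equation $\lambda^3-\lambda^2-2\lambda+1=0$ of $2\cos(\pi/7)$.
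\end{rem}

\section{The Number of Local Maxima}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Let $n\ge7$. Either density is a positive multiple of $W(t)/t^2$, where $W$ is a sum of functions $L_{p,q}$. Its derivative has the sign of $tW'-2W$. Implied constants below are independent of $n$.

\smallskip
\textbf{Step 1: the sign of the derivative.} Let $t>9$. The summands with $j=2,n-2$ vanish. Those with $p=1$ equal $-2\log u_+$, so they are positive and decreasing, with $L$ and $tL'$ both $O(1/t)$.

For $3\le j\le n-3$, the summand $L=L_{[j],[j+1]}$ is supported on the interval from $[j]$ to $r_j$, which has length less than $6$. There $0\le L\le\log(t/[j])=O(1/t)$. Before $m_{j-1}$ we have $tL'=1$. After $m_{j-1}$, equation \eqref{eq:logder} gives $tL'=-1-2u_-/([j]-2u_-)$ with $0<u_-<1$.

The number of $j$ with $t-6\le[j]\le t$ is $O(\sqrt t)$. Indeed, it is $O(1)$ if $t\sin\theta\le1/2$. Otherwise $n=O(t)$, and confining $\sin j\theta$ to an interval of length $6\sin\theta$ leaves $O(\sqrt n)$ values of $j$. Therefore, away from the time stamps,
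\[
tW'-2W=D(t)-\eta(t),\qquad 0<\eta(t)=O(t^{-1/2}),
\]
where $D(t)=\sum_{j=3}^{n-3}(\one_{t>[j]}-2\cdot\one_{t>m_{j-1}}+\one_{t>r_j})$. The numbers $[n-2]$, $[n-1]$, $m_1$, $m_{n-3}$, $r_1$, $r_2$ are all less than $9$, so we can rewrite this as
\begin{equation}\label{eq:D}
D(t)=\sum_{i=3}^{n-1}\bigl(\one_{t>[i]}-2\cdot\one_{t>[i]+\rho_{i-2}}+\one_{t>[i]+2\rho_{i-2}}\bigr).
\end{equation}
Choose an absolute constant $t_0>9$ beyond which $\eta<1$. The local maxima in $(t_0,\infty)$ are then exactly the points where the integer $D$ drops from a positive value to a nonpositive one. Each such point is some $m_{i-2}$.

\smallskip
\textbf{Step 2: small $t$.} Only $O(1)$ summands are nonzero on $(0,t_0]$, so this range splits into $O(1)$ intervals of analyticity. On each, the derivative of $tW'-2W$ is an algebraic function of bounded degree. So $tW'-2W$ is constant or has $O(1)$ zeros there. This range contributes $O(1)$ strict local maxima.

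\smallskip
\textbf{Step 3: counting the drops.} Fix a small $\varepsilon>0$. Call $k$ \emph{good} if $\varepsilon\le k\theta\le\pi/2-\varepsilon$ and $\sigma=\sec k\theta$ is at distance at least $\varepsilon$ from $\Z$. For large $n$, all but $\delta(\varepsilon)n$ of the positive integers $k\le n/2$ are good, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $k$ be good and $t=[k]+1+\tau$ with $|\tau|\le\varepsilon/(2\sigma)$. Only the indices $i=k+h$ and $i=n-k-h$ with $h=O_\varepsilon(1)$ contribute to \eqref{eq:D}. For these,
\[
[i]=[k]+h/\sigma+O_\varepsilon(1/n),\qquad\rho_{i-2}=1+O_\varepsilon(1/n).
\]
So for large $n$ the only jumps of $D$ in this range of $t$ are two jumps of $-2$, at the possibly equal points $m_{k-2}$ and $m_{n-k-2}$. At $\tau=-\varepsilon/(2\sigma)$, a summand of \eqref{eq:D} equals $1$ for $0\le h\le\lfloor\sigma\rfloor$, equals $-1$ for $-\lfloor\sigma\rfloor\le h\le-1$, and vanishes otherwise. Thus $D$ falls from $2$ to $-2$, and the range contains exactly one local maximum.

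Different good $k$ give disjoint ranges, and at most $2\delta(\varepsilon)n$ of the points $m_{i-2}$ are unaccounted for. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\appendix

\section{Coincidences Between Time Stamps}\label{app}

This appendix proves Proposition \ref{prop:coinc}. We first classify certain cosine sums that vanish modulo $2$, and then compare the time stamps type by type.

All angles are rational multiples of $\pi$, and congruences between angles are modulo $\pi$ unless stated otherwise. An angle is \emph{null} if it lies in $\frac\pi2\Z$, and \emph{dyadic} if it lies in $\pi\Z[\frac12]$. The \emph{denominator} of an angle $u$ is that of $u/\pi$. Congruences modulo $2$ are taken in the ring of algebraic integers.

\subsection{Cosine Sums Modulo 2}

The next lemma is the case of at most four terms of the classification in \cite[Section 6]{KKPR}. We include a proof for completeness.

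\begin{lem}\label{lem:blocks}
Suppose $\sum_{j=1}^k2\cos u_j\equiv0\pmod2$ with $k\le4$. Then the $u_j$ can be partitioned into blocks of the forms
\begin{gather*}
(0),\qquad(u,u),\qquad(u,u+\tfrac\pi3,u-\tfrac\pi3),\qquad(\tfrac\pi3,\tfrac\pi5,\tfrac{2\pi}5),\\
(\tfrac\pi3,\tfrac\pi5,\tfrac\pi{15},\tfrac{4\pi}{15}),\qquad
(\tfrac\pi3,\tfrac{2\pi}5,\tfrac{2\pi}{15},\tfrac{7\pi}{15}),\qquad
(\tfrac\pi3,\tfrac\pi7,\tfrac{2\pi}7,\tfrac{3\pi}7),
\end{gather*}
up to changing signs of entries, adding multiples of $\pi$ to entries, and adding $\pi/2$ to a whole block. We call the third form a \emph{triangle}.
\end{lem}

\begin{proof}
Let $\mu_N$ be the group of $N$th roots of unity, with generator $\zeta_N$. Call a nonempty set $F\subset\mu_N$, with $N$ odd, a \emph{relation} if its sum is $0$ modulo $2$. The standard integral bases of cyclotomic rings give two facts about a relation $F$ and a prime $p\mid N$.
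\begin{itemize}
\item If $p^2\mid N$, every nonempty intersection of $F$ with a coset of $\mu_{N/p}$ is a relation.
\item If $p^2\nmid N$ and $F=\bigsqcup_{j\bmod p}\zeta_p^jF_j$ with $F_j\subset\mu_{N/p}$, the sums of the $F_j$ are all congruent modulo $2$.
\end{itemize}

We claim that a relation with at most four elements is a coset of $\mu_3$. Take a minimal subrelation, rotate it to contain $1$, and let $\mu_N$ be the group it generates. By minimality $N$ is squarefree, and for each $p\mid N$ all the $F_j$ are nonempty. So $N=3$ and the subrelation is $\mu_3$. A single leftover root is not $0$ modulo $2$, which proves the claim.

Each listed block has cosine sum $0$ modulo $2$. We may assume that no proper nonempty subfamily of the $u_j$ has this property, and that the family is not of one of the first three forms. Write $e^{iu_j}=\xi_j\eta_j$, with $\xi_j$ of $2$-power order and $\eta_j$ of odd order. Roots of unity of $2$-power order, taken up to sign, form a basis over the ring generated by those of odd order. By minimality we may therefore normalize so that all $\xi_j$ equal one root $\xi$. If $\xi^4\ne1$, the $\eta_j$ form a relation, and the claim yields a triangle. So we may normalize further to $\xi=1$.

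The $\eta_j^{\pm1}$ are now $2k$ distinct roots different from $1$, and they form a relation $F$. No subrelation of $F$ is disjoint from its inverse, since by the claim it would give a triangle. Let $F$ generate $\mu_N$. The two facts show that $N$ is squarefree and that, for the largest prime $p\mid N$, all the $F_j$ are nonempty. The set $F_0$ is closed under inversion and omits $1$. Hence $N\ne p$ and $p+1\le8$, so $p$ is $5$ or $7$.

Some $F_j$ with $j\ne0$ is a singleton $\{\eta\}$. Comparing it with $F_{-j}$ gives $\eta\equiv\eta^{-1}\pmod 2$, so $\eta=1$. Thus each $F_j$ has sum $1$ modulo $2$. If $p=7$, then $F_0=\{\zeta_3,\zeta_3^2\}$ and all other $F_j$ equal $\{1\}$. If $p=5$, then $F_0=\{\zeta_3,\zeta_3^2\}$, at most one pair $F_{\pm j}$ with $j\ne0$ equals $F_0$, and the rest equal $\{1\}$. These are the last four forms.
\end{proof}

\begin{lem}\label{lem:four}
Suppose $2\cos y+2\cos u+2\cos(\beta-y)+2\cos(\beta+y)\equiv0\pmod2$. Then one of the following holds.
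\begin{enumerate}[(A)]
\item $u-3y$ is null.
\item $\beta$ is null and $u\equiv\pm y$.
\item $\beta\equiv\pm2y$ and $u\equiv-3y$.
\item $u$ is null, and $3$ divides the denominator of $y$ or of $\beta$.
\item $y\equiv\epsilon+s\pi/N$, $u\equiv\epsilon+s'\pi/N$ and $\beta\equiv t\pi/N$, where $\epsilon\in\{0,\pi/2\}$, the residues $s,s'$ are nonzero modulo $N$, and up to order and signs $(s,s',t-s,t+s)$ is congruent modulo $N$ to one of
\[
(0,1,2,4)\ \ (N=9);\qquad(0,3,5,6),\ (1,3,4,5),\ (2,5,6,7)\ \ (N=15);\qquad(3,6,7,9)\ \ (N=21).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The sum equals $2\cos y\,(1+2\cos\beta)+2\cos u$. If $y$ is null, then so is $u$ by Lemma \ref{lem:blocks}, and (A) holds. Assume that $y$ is not null, and partition the four angles into blocks.

Suppose every block has at most two entries. If $y$ is paired with $u$, then either $\beta-y$ and $\beta+y$ are paired, which gives (B), or both are null. In the latter case $2y$ is null, which gives (A). If $y$ is paired with $\beta\pm y$, then $\beta\equiv0$ or $\beta\equiv\pm2y$. When $\beta\equiv0$ the other two angles are $u$ and $\pm y$, giving (B). When $\beta\equiv\pm2y$ they are $u$ and $\pm3y$, giving (A) or (C).

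Suppose some block has at least three entries. One of them has denominator divisible by $3$, so (D) holds if $u$ is null. Otherwise the block contains both $y$ and $u$, and any angle outside it is null. If the block is not a triangle, we obtain (E) with $N=15$ or $21$.

If it is a triangle, we may assume after changing the sign of $\beta$ that the angle outside it is $\beta-y$. Then $\beta+y\equiv2y$ modulo $\pi/2$, so $y$ or $3y$ is congruent to $\pm\pi/3$ modulo $\pi/2$. In the first case the triangle would contain a null angle, although none of $y$, $u$, $\beta+y$ is null. The second case gives (E) with $N=9$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coinc}}

Let $v$ be a $2$-adic valuation on $\overline{\Q}$ with $v(2)=1$. For a root of unity $\zeta\ne1$, the value $v(1-\zeta)$ is $2^{1-h}$ if $\zeta$ has order $2^h$, and is $0$ otherwise. It does not depend on the choice of $v$. For $0<|j|<n$ it follows that
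\[
v(S_j)=v(C_j)\in\{0,\tfrac12,\tfrac14,\tfrac18,\dots\}.
\]
This value is positive exactly when $j\theta$ is dyadic. It equals $\frac12$ only for $|j|=n/2$, and $\frac14$ only for multiples of $n/4$. Below, $n\ge5$, $1\le a,b\le n-3$ and $1\le k\le n-1$.

\medskip
\textbf{Case 1: the last two rows of \eqref{eq:stamps}.} Since $v(\lambda)=v(S_2)$, each of these four numbers has valuation at least $2$ after multiplication by $S_2$. On the other hand
\begin{equation}\label{eq:prod}
S_2[k]=S_{2k},\qquad S_2m_b=\frac{S_{2b+2}S_{b+2}}{S_b},\qquad S_2r_a=\frac{C_aS_{a+2}^2}{S_a}
\end{equation}
all have valuation at most $3/2$. So the four numbers can only coincide with each other. As $\lambda>\sqrt2$, the only possibility is $\lambda-1/\lambda=1$, which is (c).

\medskip
\textbf{Case 2: $m_a=m_b$ or $r_a=r_b$, with $a\ne b$.} By \eqref{eq:m} and \eqref{eq:r} the equation is $[a+2]-[b+2]=e(\rho_b-\rho_a)$, with $e=1$ or $e=2$ respectively. We have
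\[
[a+2]-[b+2]=\frac{C_{a+b+4}S_{a-b}}{S_2},\qquad\rho_b-\rho_a=\frac{S_2S_{a-b}}{S_aS_b},
\]
so it is equivalent to $C_{a+b+4}S_aS_b=eS_2^2$. This forces $a+b+4<n$. Expanding the products gives the equivalent equation
\begin{equation}\label{eq:three}
\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+(e-1)\cos2\theta=e,
\end{equation}
where $\alpha_1=(a+2)\theta$, $\alpha_2=(b+2)\theta$ and $\alpha_3=\pi-(a+b+2)\theta$. These angles lie in $(0,\pi)$ and have sum $\pi+2\theta$.

If $e^{i\alpha}$ has order $d$, the average of the Galois conjugates of $\cos\alpha$ is $\mu(d)/\varphi(d)$. For $\alpha\in(0,\pi)$ this is $\frac12$ at $\pi/3$, is $\frac14$ at $\pi/5$ and $3\pi/5$, and is at most $\frac16$ otherwise. Since $\alpha_1\ne\alpha_2$, averaging \eqref{eq:three} rules out $e=2$.

For $e=1$ it shows that one $\alpha_i$ equals $\pi/3$. The other two cosines then sum to $\frac12$, so their angles are $\{\pi/3,\pi/2\}$ or $\{\pi/5,3\pi/5\}$. The angle sum now gives $n=12$ with $\{a,b\}=\{2,4\}$, or $n=15$ with $a,b\in\{1,3,7\}$. These values do satisfy \eqref{eq:three}, and they give (d).

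\medskip
\textbf{Case 3: $r_a=[k]$.} We have
\begin{equation}\label{eq:half}
r_{n/2}=\csc\theta+\lambda>[k],
\end{equation}
so $a\ne n/2$. Put $i=k-a-2$ and $i'=n-k-a-2$. The equation $[k]-[a+2]=2\rho_a$ becomes
\[
S_iS_{i'}S_a=2S_2S_{a+2},
\]
and so $0<|i|,|i'|<n$. Since $|i\pm i'|<n$, at most one of $|i|,|i'|$ equals $n/2$. The right side has valuation at least $1$. Hence the factors on the left have valuations $\frac12,\frac14,\frac14$ in some order, and $v(S_2)=0$. But then $n-4=i+i'+2a$ is a multiple of $n/4$. So $n\mid16$ and $v(S_2)>0$, a contradiction.

\medskip
For the remaining equations put $y=b\theta/2$, $u=3y+2\theta$, $\beta=k\theta$ and $\Delta=m_b-[k]$. By \eqref{eq:prod},
\begin{equation}\label{eq:E}
E:=S_2S_b\Delta=2\cos y-2\cos u-2\cos(\beta-y)+2\cos(\beta+y).
\end{equation}
The equation $m_b=[k]$ says that $\Delta=0$. The equation $m_b=r_a$ says that $\Delta=2\rho_a$ for $k=a+2$, and in particular that $\Delta>2$.

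\medskip
\textbf{Case 4: $m_b=[k]$, or $m_b=r_a$ with $E\equiv0\pmod2$.} Lemma \ref{lem:four} applies. Alternative (A) fails since $0<2\theta<\pi/2$. In (D) we would have $n\mid3b+4$ and $3\mid n$, which is impossible.

\smallskip
\textbf{Subcase 4.1: alternative (B).} Here $k=n/2$, so $n\ge6$. Since $u-y=(b+2)\theta\not\equiv0$, we need $u+y=(2b+2)\theta=\pi$. Then $\rho_b=(1+\sin\theta)/\cos\theta$ and
\[
\Delta=\frac{\rho_b-1}{\sin\theta}=\frac{1+\tan(\theta/2)}{\cos\theta}\in(0,2).
\]
There is no solution.

\smallskip
\textbf{Subcase 4.2: alternative (C).} Here $k\in\{b,n-b\}$ and $3b+2\in\{n,2n\}$, and \eqref{eq:E} gives $\Delta=S_{3b+2}/S_b$. If $3b+2=2n$ then $\Delta=0$, which is (a). If $3b+2=n$ then $\rho_{2b}=C_b/S_{2b}=1/S_b$, so $\Delta=2\rho_{2b}$. As $\rho$ is strictly decreasing, this forces $a=2b$. That value is a solution because $a+2=n-b$, and it gives (b).

\smallskip
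\textbf{Subcase 4.3: alternative (E).} From $2\theta=u-3y\equiv(s'-3s)\pi/N$ we get $n\mid2N$. The four angles are multiples of $\pi/(2n)$ and each quadruple generates $\Z/N$, so $N\mid n$. Thus
\[
s'\equiv3s+e\pmod N,\qquad e=2N/n\in\{1,2\}.
\]
So $s$ and $3s+e$ must be, up to sign, two different nonzero entries of the quadruple. In addition, the sum or difference of the other two entries must be $\pm2s$. For $N=9$ these conditions amount to $3s+e\equiv\pm4s$. The pairs $(e,s)$ are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|l|}\hline
\text{Quadruple}&\text{Both conditions hold}&\text{Only the first holds }(N\ne9)\\\hline
(0,1,2,4)&(2,1),\ (2,2),\ (1,1),\ (1,5)&\\
(0,3,5,6)&(2,6),\ (1,3)&\text{none}\\
(1,3,4,5)&(2,3),\ (2,4),\ (1,1)&(2,1),\ (1,3),\ (2,-4),\ (1,\pm5)\\
(2,5,6,7)&(2,2),\ (1,2),\ (1,-6)&(1,-2),\ (2,6),\ (1,-7),\ (2,\pm5)\\
(3,6,7,9)&(2,-3),\ (1,9)&\text{none}\\\hline
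\end{array}
\]
Each of the fourteen pairs in the middle column determines $n$ and $y\in(0,\pi/2)$, hence $b$. It determines $t$ up to sign, hence $k$ up to $k\mapsto n-k$, which does not affect $\Delta$. Evaluating $\Delta=[b+2]+\rho_b-[k]$ gives the next table, with non-integer values rounded to two decimals.
\[
\begin{array}{|rrrr|r||rrrr|r|}\hline
n&s&b&k&\Delta&n&s&b&k&\Delta\\\hline
9&1&2&1&3.76&15&4&8&1&4.33\\
9&2&4&2&2&30&1&4&8&0\\
18&1&4&2&4.48&15&2&4&7&1.24\\
18&5&2&8&0&30&2&8&14&0\\
15&6&12&6&-2.53&30&-6&6&2&6.44\\
30&3&12&6&5.03&21&-3&15&9&-1.70\\
15&3&6&2&4.09&42&9&36&12&-5.50\\\hline
\end{array}
\]
The four integer values are exact. They follow from the product formulas together with $\cos\frac\pi9=\cos\frac{2\pi}9+\cos\frac{4\pi}9$ and $\cos\frac\pi5-\cos\frac{2\pi}5=\frac12$. The three zeros give (e).

Neither $k$ nor $n-k$ is ever $3$, $4$ or $5$. So a solution of $m_b=r_a$ would have $a\ge4$, and therefore $2<\Delta=2\rho_a<3$. The table contains no such value.

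\medskip
\textbf{Case 5: $m_b=r_a$ with $E\not\equiv0\pmod2$.} We show that nothing outside (b) arises. Here $k=a+2$ and $E=2S_2S_bS_{a+2}/S_a$. This is an algebraic integer by \eqref{eq:E}, and its valuation is independent of $v$. Hence
\begin{equation}\label{eq:exc}
v(S_a)>v(S_2)+v(S_b)+v(S_{a+2}),
\end{equation}
and in particular $a\theta$ is dyadic. We still have $v(E)\ge\frac12$, so $E^2\equiv0\pmod2$. Squaring \eqref{eq:E} modulo $2$ doubles all the angles, so Lemma \ref{lem:four} applies to $2y,2u,2\beta$.

In (A), $4\theta$ is null. In (B), $2a\theta+4\theta$ is null. In (C), we have $12y\equiv-4\theta$ and $6\beta\equiv\pm12y$, so $6a\theta\equiv-8\theta$ or $-16\theta$. In each of these alternatives $\theta$ is dyadic. Alternative (D) would give $n\mid2(3b+4)$ and $3\mid n$, which is impossible. In (E), both $2\beta$ and $4\theta$ lie in $\frac\pi N\Z$. So does the dyadic angle $2a\theta$, which must then equal $\pi$. We conclude that $a=n/2$ or $n$ is a power of $2$.

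\smallskip
\textbf{Subcase 5.1: $a=n/2$.} For $b\ge2$, equation \eqref{eq:half} gives $m_b=[b+2]+\rho_b\le\csc\theta+\lambda=r_a$. Equality holds only for $b=2$ and $n=8$, which is in (b). For $b=1$ we have $m_1=\lambda^2+\lambda$, and the equation becomes $\lambda^2S_2=2$. This would give $v(S_2)=\frac13$, which is impossible.

\smallskip
\textbf{Subcase 5.2: $n$ is a power of $2$.} Now $v(S_j)=\gcd(j,n)/n$ for $0<j<n$, so \eqref{eq:exc} gives $8\mid a$ and $n\ge16$. Put
\[
z=e^{i\theta},\qquad w=z^2,\qquad Y=z^b,\qquad c=z^{a+2}+z^{-a-2},\qquad h=\frac{z^a+1}{z^a-1}.
\]
By \eqref{eq:prod}, the equation $m_b=r_a$ reads
\[
Y^2w-Y-1+(Yw)^{-1}=h(Y-1)(c-2).
\]
Let $K=\Q(z^4)$. We have $h\in K$ with $v(h)=0$, and $c\in z^2K$ with $v(c)=4/n\le\frac14$. We compare components in the basis $1,z,z^2,z^3$ of $\Q(z)$ over $K$.

If $b$ is odd, the even and odd powers of $z$ give $Y^2w-1=-h(c-2)$ and $(Y^2w)^{-1}-1=h(c-2)$. Adding them gives $Y^2w=1$, contrary to $b+1<n$.

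If $4\mid b$, the component in $K$ gives $Y+1=2h(Y-1)$. This contradicts $v(Y+1)=v(Y-1)$.

If $b\equiv2\pmod4$, the components in $K$ and $z^2K$ give
\[
(Yw)^{-1}-1=h(Yc+2),\qquad Y^2w-Y=-h(2Y+c).
\]
Eliminating $h$ yields $c(1-Y^3w)=2Y(Yw-1)\ne0$. Hence $v(1-Y^3w)>\frac12$, so $Y^3w=-1$ and $3b+2=n$. Then $c=-Y-Y^{-1}$, so $a+2=n-b$ and $a=2b$. This is again (b).

\medskip
Cases 1--5 cover all pairs of time stamps, which proves Proposition \ref{prop:coinc}.\qed

\end{document}
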